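\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\g}{\fk g}\newcommand{\h}{\fk h}\newcommand{\n}{\fk n}
\newcommand{\q}{\fk q}\newcommand{\p}{\fk p}\newcommand{\s}{\fk s}
\newcommand{\m}{\fk m}\newcommand{\fa}{\fk a}\newcommand{\fb}{\fk b}
\newcommand{\fc}{\fk c}\newcommand{\fd}{\fk d}\newcommand{\fe}{\fk e}
\newcommand{\fj}{\fk j}\newcommand{\fl}{\fk l}\newcommand{\fu}{\fk u}
\newcommand{\ft}{\fk t}\newcommand{\fz}{\fk z}\newcommand{\kk}{\fk k}
\newcommand{\gl}{\fk{gl}}\newcommand{\fsl}{\fk{sl}}
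\newcommand{\CC}{\mathbb C}\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Inn}{Inn}

\begin{document}

\title[An Ado theorem for Lie bialgebras]{An Ado theorem for Lie bialgebras, Manin triples and classical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pre-Lie algebras and $\mathcal O$-operators produce skew-symmetric classical $r$-matrices, and hence triangular Lie bialgebras. We study how far this construction reaches when sub-bialgebras are allowed. A complex quasi-triangular Lie bialgebra is shown to embed in $\fsl_n$ with a skew-symmetric $r$-matrix if and only if three conditions hold: its $r$-matrix is skew-symmetric modulo an abelian ideal, a Levi subalgebra is isotropic, and an associated group is algebraic with a product of projective linear groups as its semisimple quotient. The same conditions decide which quasi-triangular Lie bialgebras embed in semisimple ones. It follows that every Lie bialgebra with a nilpotent double embeds in a triangular one, and that every Lie bialgebra with a solvable double is a subquotient of a triangular one. On the other hand, the double of a simple Lie algebra with zero cobracket embeds in a semisimple Lie bialgebra only in type $A$.
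\end{abstract}

\subjclass[2020]{17B62, 17B38, 17D25, 17B45}
\keywords{Lie bialgebra, Manin triple, classical Yang-Baxter equation, Ado theorem, pre-Lie algebra, prehomogeneous space}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the quasi-triangular Lie bialgebras that can be realized inside a matrix algebra by a skew-symmetric solution of the classical Yang-Baxter equation. Through the double, the result also gives embedding theorems for Lie bialgebras that are not quasi-triangular.

\subsection{Lie bialgebras, classical $r$-matrices and pre-Lie algebras}

A solution $r\in\g\ot\g$ of the classical Yang-Baxter equation (CYBE) with invariant symmetric part makes a Lie algebra $\g$ into a Lie bialgebra, with cobracket
\[
\delta_r(x)=(\ad x\ot\id+\id\ot\ad x)(r).
\]
Such a Lie bialgebra is called {\bf quasi-triangular}. It is {\bf triangular} if the symmetric part is zero and {\bf factorizable} if the symmetric part is nondegenerate \cite{CP,D1,RS}. The triangular case is the one tied to $\mathcal O$-operators and pre-Lie algebras \cite{Bai,Ku}, and there is a chain of constructions
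\begin{equation}\label{eq:chain}
\begin{matrix}\text{pre-Lie}\\ \text{algebras}\end{matrix}
\ \rightleftarrows\ \mathcal O\text{-operators}
\ \rightleftarrows\ \begin{matrix}\text{skew-symmetric}\\ r\text{-matrices}\end{matrix}
\ \longrightarrow\ \begin{matrix}\text{Lie}\\ \text{bialgebras}\end{matrix}
\ \longleftrightarrow\ \begin{matrix}\text{Manin}\\ \text{triples.}\end{matrix}
\end{equation}
Bai, Guo and Sheng \cite{BGS} introduced coherent homomorphisms for all these structures and proved that the constructions become functors. One arrow in \eqref{eq:chain} has no arrow going back. We ask to what extent it can be reversed after enlarging the Lie algebra.

Call a Lie bialgebra {\bf subtriangular} if it is isomorphic to a sub-bialgebra of a finite dimensional triangular Lie bialgebra. By Ado's theorem, the latter can be taken to be $(\fsl_n,\delta_s)$ with $s$ skew-symmetric. So $(\g,\delta_r)$ is subtriangular exactly when there are an embedding $\g\subset\fsl_n$ and a skew-symmetric solution $s$ of the CYBE in $\fsl_n$ such that $r-s$ is $\g$-invariant.

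\subsection{Existing embeddings and classifications}

Every Lie bialgebra is a sub-bialgebra of its double, which is factorizable \cite{D1}. Ado's theorem puts the double inside $\fsl_n$. However, the symmetric part of its $r$-matrix is usually not invariant under $\fsl_n$, so the cobracket does not extend in this way.

The Lie bialgebra structures on simple Lie algebras are well studied. The factorizable ones were classified by Belavin and Drinfeld, and the triangular ones correspond to quasi-Frobenius subalgebras \cite{BD,St}. Triangular structures also have particularly simple quantizations. Since quantization is functorial and compatible with twists \cite{EH,EK}, a subtriangular Lie bialgebra is quantized by a Hopf subalgebra of a twist of $U(\fsl_n)[[h]]$. To our knowledge, it was not known which Lie bialgebras embed in these well understood ones, even among those with a nilpotent double.

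\subsection{Main results}

Let $(\g,\delta_r)$ be quasi-triangular and put $t=r+\tau(r)$, where $\tau$ is the flip. Let $\n$ be the space $\g^*$ with the bracket $[\xi,\eta]=\ad^*(t^\sharp\xi)\eta$. Then $t$ is an invariant bilinear form on $\n$, and the double of $\g$ is $\fd=\g\ltimes\n$ (Lemma~\ref{lem:model}).

\begin{thm}\label{thm:main}
A finite dimensional complex quasi-triangular Lie bialgebra $(\g,\delta_r)$ is subtriangular if and only if the following conditions hold.
\begin{enumerate}
\item[(A)] There is an abelian ideal $\fe$ of $\g$ such that the image of $r$ in $\g/\fe\ot\g/\fe$ is skew-symmetric.
\item[(B)] The form $t$ vanishes on a Levi subalgebra of $\n$.
\item[(C)] The Lie algebra $\ad_\fd\n$ is the Lie algebra of a connected algebraic group $N\subset GL(\fd)$, and $N/\Rad N$ is a (possibly empty) product of groups $PGL_{n_i}$.
\end{enumerate}
\end{thm}

In the factorizable case, $\n\cong\g$ and $N$ is the adjoint group of $\g$. None of the three conditions follows from the other two (Example~\ref{ex:takiff}). Allowing Belavin-Drinfeld structures on the target adds only semisimple direct factors.

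\begin{thm}\label{thm:ss}
Let $(\g,\delta_r)$ be as above and let $\s_0$ be the largest semisimple ideal of $\g$. Then $\g$ embeds in a Lie bialgebra whose Lie algebra is semisimple if and only if $\g/\s_0$, with the image of $r$, satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{thm}

The next result needs no $r$-matrix.

\begin{thm}\label{thm:solv}
Let $\fb$ be a finite dimensional complex Lie bialgebra with a solvable double $\fd$.
\begin{enumerate}
\item If $\ad\fd$ is algebraic, for instance if $\fd$ is nilpotent, then $\fb$ is subtriangular.
\item In all cases, $\fb$ is a quotient of a subtriangular Lie bialgebra.
\end{enumerate}
\end{thm}

For arbitrary Lie bialgebras we obtain necessary conditions (Proposition~\ref{pro:nec}) and sufficient ones (Corollary~\ref{cor:double}). They do not coincide, and we do not have a complete criterion outside the quasi-triangular case.

\subsection{Our approach}

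\subsubsection{From Manin triples to homogeneous spaces}
Subtriangularity depends only on the pair $(\fd,\g)$, and not on the complement $\g^*$. Under (A), this pair is described by a Lie algebra $\q$, a subalgebra $\h$ and a $3$-cocycle. An embedding exists if the cocycle is zero and $\h$ is the stabilizer of a point with open orbit in an affine action of $\q$. For $\h=0$, such an action is a compatible pre-Lie structure on $\q$.

\subsubsection{Enlarging the acting Lie algebra}
Pre-Lie structures need not exist, even on nilpotent Lie algebras \cite{Be}, although polynomial actions are often available in their place (compare \cite{DI}). We are free to replace $\q$ by an extension to which $\h$ lifts. One extension removes the cocycle. Another makes a polynomial action affine, by using differential forms of even degree as new coordinates and forms of odd degree as new symmetries.

\subsubsection{Finding the obstructions}
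Conversely, an embedding gives an affine space with an open orbit which maps onto $N/\Rad N$. An induction on invariant subspaces shows that only projective linear groups occur. This step concerns prehomogeneous spaces, but does not use their classification \cite{SK}.

\subsection{Outline of the paper}

Section~\ref{sec:cover} translates embeddings into the language of Manin pairs. Section~\ref{sec:suff} constructs the embeddings of Theorem~\ref{thm:main}. Section~\ref{sec:nec} proves that the conditions are necessary and deduces Theorem~\ref{thm:ss}. Section~\ref{sec:app} proves Theorem~\ref{thm:solv} and gives examples.

\smallskip
\noindent{\bf Notations.} The ground field is $\CC$. Lie algebras are finite dimensional and algebraic groups are linear. Embeddings and quotients of Lie bialgebras are meant in the usual sense of maps preserving bracket and cobracket. For $a\in\g\ot\g$ put $a^\sharp\xi=(\xi\ot\id)(a)$. The annihilator of a subspace $W$ in the dual space is $W^0$. A {\bf quadratic} Lie algebra carries a nondegenerate invariant symmetric form $\langle\,,\rangle$, and a subspace $W$ of it is {\bf Lagrangian} if $W=W^\perp$. An ideal commutes with its orthogonal, so Lagrangian ideals are abelian. The {\bf hull} of a Lie subalgebra $\fa\subset\Lie G$ is the smallest algebraic subgroup of $G$ whose Lie algebra contains $\fa$. It is connected, and in every rational $G$-module it has the same invariant subspaces and vectors as $\fa$. Basic facts on algebraic groups \cite{Bor}, including the Levi decomposition, are used freely.

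\section{Embeddings of Lie bialgebras and covers of Manin pairs}\label{sec:cover}

In this section we reduce the embedding problem to a problem on affine actions.

\subsection{Covers of Manin pairs}

A {\bf Manin pair} $(\fd,\fb)$ consists of a quadratic Lie algebra and a Lagrangian subalgebra \cite{D2}. The Manin pair of a Lie bialgebra $\fb$ is formed by its double $\fb\bowtie\fb^*$ and $\fb$. Conversely, each Lagrangian subalgebra of $\fd$ complementary to $\fb$ gives a Lie bialgebra with Manin pair $(\fd,\fb)$ \cite{CP}. The following notion is a special case of the morphisms of Manin pairs in \cite{BIS}.

\begin{defi}
A Manin pair $(\fd',\fb')$ {\bf covers} $(\fd,\fb)$ if there are a subalgebra $\fc\subset\fd'$ with $\fc^\perp\subset\fc$ and a surjective homomorphism $p:\fc\to\fd$ which preserves the forms and maps $\fc\cap\fb'$ isomorphically onto $\fb$.
\end{defi}

In this situation $\ker p=\fc^\perp$. Hence $\fc^\perp\cap\fb'=0$, that is, $\fc+\fb'=\fd'$.

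\begin{pro}\label{pro:cover}
Let $\fb$ be a Lie bialgebra with Manin pair $(\fd,\fb)$.
\begin{enumerate}
\item If $\fb$ is a sub-bialgebra of $\fb'$, then the Manin pair of $\fb'$ covers $(\fd,\fb)$.
\item If $(\fd',\fb')$ covers $(\fd,\fb)$, then $\fb$ embeds in a Lie bialgebra with Manin pair $(\fd',\fb')$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) In the double of $\fb'$ we have $[x,\xi]=\ad^*(x)\xi+(\xi\ot\id)\delta(x)$ for $x\in\fb'$, $\xi\in\fb'^*$. So $\fc=\fb\oplus\fb'^*$ is a subalgebra with $\fc^\perp=\fb^0$, and $p(x+\xi)=x+\xi|_\fb$ has the required properties.

(b) The subalgebra $p^{-1}(\fb^*)$ is isotropic of dimension $\dim\fc^\perp+\frac12\dim\fd=\frac12\dim\fd'$, and it meets $\fb'$ trivially. Thus it makes $\fb'$ a Lie bialgebra, and is identified with $\fb'^*$. The inverse of $p|_{\fc\cap\fb'}$ is an injective Lie algebra homomorphism $\fb\to\fb'$. Its transpose is the homomorphism $p:p^{-1}(\fb^*)\to\fb^*$, so it preserves the cobrackets.
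\end{proof}

\subsection{Manin pairs of quasi-triangular Lie bialgebras}

Let $(\g,\delta_r)$ be quasi-triangular with double $\fd$. The two projections
\[
p_\pm:\fd\to\g,\qquad p_+(x+\xi)=x+r^\sharp\xi,\quad p_-(x+\xi)=x-\tau(r)^\sharp\xi,
\]
are Lie algebra homomorphisms. This leads to a known description of $\fd$ (see \cite{HY,RS}).

\begin{lem}\label{lem:model}
The ideals $\n=\ker p_-$ and $\n^\perp=\ker p_+$ are both complementary to $\g$. After identifying $\n$ with $\g^*$ by the form, we have, for $x,y\in\g$ and $\xi,\eta\in\n$,
\begin{equation}\label{eq:model}
[x,\xi]=\ad^*(x)\xi,\quad [\xi,\eta]=\ad^*(t^\sharp\xi)\eta,\quad
\langle x+\xi,y+\eta\rangle=\xi(y)+\eta(x)+t(\xi,\eta).
\end{equation}
In particular, the Manin pair of $(\g,\delta_r)$ depends only on $\g$ and $t$.
\end{lem}

\begin{proof}
The kernels consist of the elements $\xi-p_\mp\xi$ with $\xi\in\g^*$. Pairing such elements shows that the two kernels are orthogonal and gives the last formula. The first formula follows from invariance. For $\xi\in\n$ we have $p_+\xi=t^\sharp\xi$, and $\xi-p_+\xi\in\n^\perp$ commutes with $\n$. This gives the second formula.
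\end{proof}

For $t=0$ the double is the cotangent Lie algebra $T^*\g=\g\ltimes\g^*$. For nondegenerate $t$ it is $\n\oplus\n^\perp\cong\g\oplus\g$.

\begin{lem}\label{lem:tri}
If the double of a Lie bialgebra $\fb$ has a Lagrangian ideal complementary to $\fb$, then $\fb$ is triangular.
\end{lem}

\begin{proof}
The canonical element $\sum e_i\ot e^i$ of the double solves the CYBE and induces the cobracket of $\fb$. The same is true of its image $s$ under the projection to $\fb$ along the ideal. The tensor $s+\tau(s)$ is the image of the inverse of the form. It is zero because both summands are Lagrangian.
\end{proof}

\subsection{Cotangent Manin pairs}

For a $3$-cocycle $\omega\in\wedge^3\q^*$ of a Lie algebra $\q$, let $T^*_\omega\q$ be the space $\q\oplus\q^*$ with its natural symmetric form and the bracket
\[
[x+\alpha,y+\beta]=[x,y]+\ad^*(x)\beta-\ad^*(y)\alpha+\omega(x,y,\cdot).
\]
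This is Bordemann's $T^*$-extension \cite{Bo}, and we recall two of its properties. First, for $\gamma\in\wedge^2\q^*$, the map
\begin{equation}\label{eq:gauge}
T^*_{\omega+d\gamma}\q\to T^*_\omega\q,\qquad x+\alpha\mapsto x+\alpha+\gamma(x,\cdot),
\end{equation}
is an isomorphism of quadratic Lie algebras. Second, let $\fj$ be a Lagrangian ideal of a quadratic Lie algebra $\fd$, put $\q=\fd/\fj$, and let $\sigma:\q\to\fd$ be a linear section with Lagrangian image. Then $\sigma$ identifies $\fd$ with $T^*_\omega\q$, where
\begin{equation}\label{eq:omega}
\omega(x,y,z)=\langle[\sigma x,\sigma y],\sigma z\rangle.
\end{equation}
The cohomology class of $\omega$ does not depend on $\sigma$.

By a {\bf pair} $(\q,\h)$ we mean a Lie algebra with a subalgebra. If $\omega|_\h=0$, we have a Manin pair
\[
\mathcal T(\q,\h,\omega)=(T^*_\omega\q,\ \h\oplus\h^0).
\]

\begin{defi}
A {\bf lift} of a pair $(\q,\h)$ is a pair $(\q',\h')$ with a surjective homomorphism $\pi:\q'\to\q$ which maps $\h'$ isomorphically onto $\h$. A pair $(\q,\h)$ is {\bf affine} if there are a $\q$-module $V$ and a surjective $1$-cocycle $\kappa:\q\to V$ with kernel $\h$.
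\end{defi}

Lifts can be composed. When $\h=0$, the inverse of $\kappa$ is an invertible $\mathcal O$-operator.

\begin{pro}\label{pro:reduce}
Let $\fb$ be a Lie bialgebra with Manin pair $\mathcal T(\q,\h,\omega)$. Suppose that $\pi:(\p,\h')\to(\q,\h)$ is a lift, that $(\p,\h')$ is affine, and that $\pi^*\omega=d\gamma$ with $\gamma|_{\h'}=0$. Then $\fb$ is subtriangular.
\end{pro}

\begin{proof}
The pair $\mathcal T(\p,\h',\pi^*\omega)$ covers $\mathcal T(\q,\h,\omega)$ by means of
\[
\fc=\p\oplus\pi^*\q^*,\qquad p(x+\pi^*\alpha)=\pi x+\alpha.
\]
By Eq.~\eqref{eq:gauge} and $\gamma|_{\h'}=0$, it is isomorphic to $\mathcal T(\p,\h',0)$.

Let $\kappa:\p\to V$ be a surjective cocycle with kernel $\h'$. Put $\p_1=\p\ltimes V$. Then $j(x)=x+\kappa(x)$ defines an injective homomorphism $j:\p\to\p_1$. The pair $\mathcal T(\p_1,\p,0)$ covers $\mathcal T(\p,\h',0)$ by means of
\[
\fc=j(\p)\oplus\p_1^*,\qquad p(j(x)+\alpha)=x+j^*\alpha.
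\]
Indeed, $\fc\cap(\p\oplus\p^0)=\h'\oplus V^*$, and $j^*$ restricts to the isomorphism $\kappa^*:V^*\to\h'^0$.

Applying Proposition~\ref{pro:cover}(b) twice, we embed $\fb$ in a Lie bialgebra with Manin pair $\mathcal T(\p_1,\p,0)$. Since $V$ is an abelian ideal of $\p_1$, the space $V\oplus V^0$ is a Lagrangian ideal of $T^*\p_1$. It is complementary to $\p\oplus\p^0$, so Lemma~\ref{lem:tri} applies.
\end{proof}

\section{Affine actions and the construction of embeddings}\label{sec:suff}

In this section we construct the lifts required by Proposition~\ref{pro:reduce}.

\subsection{From polynomial actions to affine actions}

A polynomial {\bf action} of $\q$ on a vector space $Y$ is a linear map $x\mapsto X_x$ to polynomial maps $Y\to Y$ such that
\[
X_{[x,y]}=\partial_{X_y}X_x-\partial_{X_x}X_y.
\]
It {\bf realizes} $(\q,\h)$ at $y_0\in Y$ if $x\mapsto X_x(y_0)$ is surjective with kernel $\h$. Taking $y_0$ as the origin, we see that a pair is affine if and only if it is realized by an action with all $X_x$ affine.

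\begin{defi}
An action on $V_0\times\cdots\times V_c$ is {\bf layered} if the $V_j$-component of every $X_x$ has the form
\[
A_{j,x}v_j+P_{j,x}(v_0,\dots,v_{j-1}),
\]
with $A_{j,x}\in\gl(V_j)$ and $P_{j,x}$ polynomial.
\end{defi}

\begin{pro}\label{pro:lin}
A pair realized by a layered action has an affine lift.
\end{pro}

\begin{proof}
For $c=0$ the action is affine. For $c\geq1$ we find a lift realized with one layer fewer. Put $V=V_0$ and $W=V_1$, and write the first two components of $X_x$ as
\[
\big(a_x(v),\ A_xw+P_x(v)\big).
\]
Choose $m$ at least as large as the degrees of all $P_x$. Let $\Omega$ be the finite dimensional space of $W$-valued polynomial differential forms $\sum_If_I(z)\,dz_I$ on $V$ with $\deg f_I+|I|\le m$. The action identity says that $a$ is an affine action and $A$ is a representation. Hence $\Omega$ is a $\q$-module under
\[
x\cdot\varphi=A_x\varphi-\mathcal L_{a_x}\varphi,
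\]
where $\mathcal L$ is the Lie derivative. The identity also says that $P_{[x,y]}=x\cdot P_y-y\cdot P_x$, with the $P_x$ regarded as $0$-forms.

For $v\in V$, let $E_v$ be the vector field $z\mapsto z-v$, and put
\[
D_v=d+\iota_{E_v}:\Omega\to\Omega.
\]
This operator exchanges the even and odd parts $\Omega^{\rm ev}$ and $\Omega^{\rm odd}$, and it depends affinely on $v$. Its square is $\mathcal L_{E_v}$, which multiplies a form that is homogeneous in $z-v$ and $dz$ by its total degree. Writing $\varphi_0$ for the $0$-form component of $\varphi$, we conclude that
\begin{equation}\label{eq:bij}
D_v:\Omega^{\rm odd}\longrightarrow\{\varphi\in\Omega^{\rm ev}\mid\varphi_0(v)=0\}\quad\text{is bijective.}
\end{equation}
Since $a_x$ is affine, the commutator of the vector fields $a_x$ and $E_v$ is the constant field $a_x(v)$. Therefore
\begin{equation}\label{eq:equiv}
x\cdot D_v\psi+\iota_{a_x(v)}\psi=D_v(x\cdot\psi).
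\end{equation}

Let $\q'=\q\ltimes\Omega^{\rm odd}$, with $\Omega^{\rm odd}$ abelian, and $V'=V\times\Omega^{\rm ev}$. Define
\[
X'_{x+\psi}(v,\varphi)=\big(a_x(v),\ x\cdot\varphi+P_x+D_v\psi\big).
\]
These maps are affine, and they form an action of $\q'$. Indeed, the action identity for $x,y\in\q$ is the cocycle identity of $P$, for $x\in\q$ and $\psi\in\Omega^{\rm odd}$ it is Eq.~\eqref{eq:equiv}, and for two odd forms both sides vanish.

Consider the surjective polynomial submersion
\[
e:V'\to V\times W,\qquad e(v,\varphi)=(v,\varphi_0(v)).
\]
The $W$-component of $de(X'_{x+\psi})$ at $(v,\varphi)$ is
\[
(x\cdot\varphi)_0(v)+P_x(v)+(D_v\psi)_0(v)+(\partial_{a_x}\varphi_0)(v)=A_x\varphi_0(v)+P_x(v).
\]
So $e$ intertwines $X'_{x+\psi}$ and $X_x$. On $V'\times V_2\times\cdots\times V_c$, define the remaining components of $X'_{x+\psi}$ to be those of $X_x$ composed with $e\times\id$. This gives a layered action of $\q'$, and $e\times\id$ intertwines it with the given action.

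Choose a point above $y_0$. By Eq.~\eqref{eq:bij}, evaluation at this point maps $\Omega^{\rm odd}$ bijectively onto the kernel of $d(e\times\id)$. Hence evaluation is surjective on $\q'$, and its kernel $\h'$ projects isomorphically onto $\h$. Induction on $c$ finishes the proof.
\end{proof}

\subsection{Split pairs}

\begin{defi}
Let $L$ be a connected reductive group. A pair $(\q,\h)$ is {\bf split over $L$} if $\q=\h\oplus\fl\oplus\fu$ as a vector space, where
\begin{enumerate}
\item $\fu$ is a nilpotent ideal and $\kk=\fl\oplus\fu$ is an ideal of $\q$;
\item $\fl$ is a subalgebra identified with $\Lie L$, and $\ad_\q\fl$ integrates to an algebraic action of $L$ on $\q$.
\end{enumerate}
\end{defi}

For such a pair, form the algebraic group $K=L\ltimes\exp\fu$. Let $\Gamma_0$ be the identity component of the group of $L$-equivariant automorphisms of $\fu$. It acts on $K$, fixing $L$ pointwise. Let $\Gamma$ be the algebraic group of automorphisms of $K$ generated by $\Gamma_0$ and the inner automorphisms.

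Since $L$ acts trivially on $\q/\kk$, we have $\q=\kk+\q^L$. Hence $(\ad\h)|_\kk\subset\Lie\Gamma$, and we obtain a homomorphism
\[
\q=\h\ltimes\kk\longrightarrow\Lie(\Gamma\ltimes K).
\]
Thus $\q$ acts on the variety $K$, with $\kk$ acting by left translations. Evaluation at $1\in K$ is surjective with kernel $\h$.

\begin{pro}\label{pro:split}
Suppose that $(\q,\h)$ is split over $L$ and that $L/\Rad L\cong\prod_iPGL_{n_i}$. Then $(\q,\h)$ has an affine lift.
\end{pro}

\begin{proof}
Put $Z=\Rad L$. There is a central isogeny $Z\times\prod SL_{n_i}\to L$. By the assumption, it maps the center of each $SL_{n_i}$ into the torus $Z$. Each of these maps extends to a homomorphism $\CC^\times\to Z$. So we obtain a surjection $L'=Z\times\prod GL_{n_i}\to L$ with central kernel. Write $\Lie L'=\fl\oplus\fz_0$, where $\fz_0$ is the Lie algebra of the kernel. Then $(\q\oplus\fz_0,\h)$ is a lift that is split over $L'$. We may therefore assume that $L$ is the group of units of a product $V_0$ of matrix algebras.

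Choose $L$-stable subspaces $V_1,\dots,V_c$ of $\fu$ such that $V_j\oplus\cdots\oplus V_c$ is the $j$-th term of the lower central series. Write the elements of $K$ as $\exp(u)a$, with $a\in L$ and $u=\sum u_j$, $u_j\in V_j$. The vector fields of $\q$ on $K$ are sums of fields of the following kinds.
\begin{enumerate}
\item Left or right translation by $x\in\fl$. Here $(\dot a,\dot u)$ is $(xa,[x,u])$ or $(ax,0)$.
\item Left or right translation by $w\in\fu$. Here $\dot a=0$, and by the Campbell-Hausdorff formula $\dot u$ is a polynomial in $\ad u$ applied to $w$ or to $a\cdot w$.
\item A derivation $\partial\in\Lie\Gamma_0$. Here $\dot a=0$ and $\dot u=\partial u$.
\end{enumerate}
In every case $\dot a$ is linear in $a$, and
\[
\dot u_j=A_ju_j+P_j(a,u_1,\dots,u_{j-1}),
\]
with $A_j$ constant and $P_j$ regular on $L\times V_1\times\cdots\times V_{j-1}$. Moreover, the product $\Delta(a)$ of the determinants of the blocks of $a$ satisfies $\dot\Delta=\lambda\Delta$ with $\lambda$ constant. Put $v_0=a$ and $v_j=\Delta^{m_j}u_j$. Then
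\[
\dot v_j=(A_j+m_j\lambda)v_j+\Delta^{m_j}P_j.
\]
Choose $m_1,\dots,m_c$ successively so large that $\Delta^{m_j}P_j$ is a polynomial in $v_0,\dots,v_{j-1}$ for every element of $\q$. The action then extends from the open subset $K$ to a layered action on $V_0\times\cdots\times V_c$, which realizes $(\q,\h)$. Now apply Proposition~\ref{pro:lin}.
\end{proof}

\subsection{Removing the cocycle}

Killing cohomology classes by enlarging a finite dimensional module goes back to Iwasawa, Koszul and Hochschild; see \cite{Ho}. We need a version relative to $\h$ which respects the group $L$. We begin with the classical case of degree two, proved by the Kaloujnine-Krasner argument.

\begin{lem}\label{lem:h2}
Let $\eta$ be a $2$-cocycle of a Lie algebra $\h$ with values in a finite dimensional module $M_0$. There is a finite dimensional module $M_1$ with a nonzero invariant vector $1$ such that $\eta\ot1$ is a coboundary with values in $M_0\ot M_1$.
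\end{lem}

\begin{proof}
Let $\hat\h$ be the abelian extension of $\h$ by $M_0$, with a linear section $\sigma$ such that $[\sigma x,\sigma y]=\sigma[x,y]+\eta(x,y)$. By Ado's theorem \cite[Ch.~I, \S7]{Bou}, $\hat\h$ has a faithful representation in which its nilradical acts nilpotently. Let $H$ be the hull of $\hat\h$ in this representation. Then $U=\exp M_0$ is a closed normal vector subgroup of $H$. The $U$-torsor $H\to H/U$ is trivial, as its base is affine. So there is a regular map $f:H\to M_0$ with $f(\exp(m)h)=f(h)-m$.

Regard $f$ as an element of the $\hat\h$-module $M_0\ot\CC[H]$, with the left regular action on $\CC[H]$. For $m\in M_0$ and $x\in\hat\h$ we have $m\cdot f=m\ot1$, and hence
\[
m\cdot(x\cdot f)=x\cdot(m\ot1)+[m,x]\ot1=0.
\]
Thus $\theta(x)=\sigma(x)\cdot f$ defines a $1$-cochain of $\h$ with values in $M_0\ot\CC[H/U]$. It satisfies $d\theta(x,y)=\eta(x,y)\cdot f=\eta(x,y)\ot1$. Since $\CC[H/U]$ is locally finite, a sufficiently large finite dimensional submodule will serve as $M_1$.
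\end{proof}

A cochain of $\q$ is called {\bf $\fl$-basic} if it is $\fl$-invariant and vanishes when one argument lies in $\fl$. These cochains form the relative complex $C^\bullet(\q,\fl;M)$.

\begin{pro}\label{pro:kill}
Let $(\q,\h)$ be split over $L$. Let $\omega\in\wedge^3\q^*$ be a cocycle which vanishes on $\h$ and is cohomologous to an $\fl$-basic cocycle. Then there is a lift $\pi:(\q',\h')\to(\q,\h)$, again split over $L$, such that $\pi^*\omega=d\gamma$ with $\gamma|_{\h'}=0$.
\end{pro}

\begin{proof}
The $\q$-module $\CC[K]$ is a union of finite dimensional submodules on which $\fl$ integrates to $L$ and $\fu$ acts nilpotently. The complex $C^\bullet(\kk,\fl;\CC[K])$ is the algebraic de Rham complex of the affine space $L\backslash K\cong\fu$. So its cohomology consists of the constants. The Hochschild-Serre filtration of $C^\bullet(\q,\fl;\CC[K])$ defined by the ideal $\kk$ has graded pieces
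\[
\wedge^i(\q/\kk)^*\ot C^\bullet(\kk,\fl;\CC[K]).
\]
Hence the inclusion of $\wedge^\bullet(\q/\kk)^*$ in $C^\bullet(\q,\fl;\CC[K])$ is a quasi-isomorphism.

We can therefore write $\omega=\alpha+d\eta$, where $\alpha$ is pulled back from a scalar cocycle of $\q/\kk\cong\h$, and
\begin{equation}\label{eq:eta}
\eta\in C^2(\q,\fl;\CC[K])+\wedge^2\q^*.
\end{equation}
Evaluation at $1\in K$ is a map of $\h$-modules $\CC[K]\to\CC$. Restricting the equation to $\h$ and evaluating at $1$ shows that $\alpha$ is a scalar coboundary. So we may assume that $\omega=d\eta$, with Eq.~\eqref{eq:eta} still valid.

Choose a finite dimensional submodule $M_0\subset\CC[K]$ containing $1$ and the values of $\eta$. Since $\omega|_\h=0$, the cochain $\eta|_\h$ is a cocycle. Let $M_1$ be given by Lemma~\ref{lem:h2}, and let $\q$ act on it through $\q/\kk$. Put $M=M_0\ot M_1$, and identify $M_0$ with $M_0\ot1$. Then $\eta|_\h=d\theta$ for some $\theta:\h\to M$.

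Use a bar for reduction to $\bar M=M/\CC1$. The cochain $\bar\eta$ is a cocycle, and it is $\fl$-basic by Eq.~\eqref{eq:eta}. Let $\q'=\q\oplus\bar M$, with the bracket
\[
[(x,m),(y,m')]=\big([x,y],\ xm'-ym+\bar\eta(x,y)\big).
\]
The subspace $\h'=\{(x,-\bar\theta(x))\mid x\in\h\}$ is a subalgebra, so $(\q',\h')$ is a lift. As $\bar\eta$ is $\fl$-basic, $\fl$ is a subalgebra of $\q'$ and $\q'=\q\oplus\bar M$ as an $\fl$-module. The ideal $\fu\oplus\bar M$ is nilpotent. Thus the lift is split over $L$.

The projection $\bar\mu:\q'\to\bar M$ satisfies $d\bar\mu=-\pi^*\bar\eta$. Lift it to a linear map $\mu:\q'\to M$ which equals $-\theta\pi$ on $\h'$. Then $\gamma=\pi^*\eta+d\mu$ has values in $\CC1$, vanishes on $\h'$, and satisfies $d\gamma=\pi^*\omega$.
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:main}]
We use the description $\fd=\g\oplus\n$ of Lemma~\ref{lem:model}.

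\emph{Step 1: the Manin pair is of cotangent type.}
Condition (A) says that $\fe$ is an abelian ideal and $t$ vanishes on $\fe^0\subset\n$. By Eq.~\eqref{eq:model}, $\fj=\fe\oplus\fe^0$ is a Lagrangian ideal of $\fd$. Put
\[
\q=\fd/\fj=\h\ltimes\kk,\qquad\h=\g/\fe,\qquad\kk=\n/\fe^0.
\]
An isotropic subspace meeting $\fj$ trivially is contained in a Lagrangian complement of $\fj$. Apply this to a complement of $\fe$ in $\g$. The resulting section identifies $(\fd,\g)$ with $\mathcal T(\q,\h,\omega)$ for a cocycle $\omega$ vanishing on $\h$.

\emph{Step 2: the pair $(\q,\h)$ is split.}
By (C), we have a Levi decomposition $N=L\ltimes N_u$, and $L/\Rad L$ is a product of projective linear groups. Put $\fu_0=\{\xi\in\n\mid\ad_\fd\xi\in\Lie N_u\}$. This is a nilpotent ideal of $\fd$, because inner automorphisms of $\fd$ normalize $N$ and hence $N_u$. It contains the abelian ideal $\fe^0$ of $\fd$.

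In the $L$-module $\{\xi\in\n\mid\ad_\fd\xi\in\Lie L\}$, choose an $L$-stable complement $\fl$ to the kernel of $\ad_\fd$. Stability under $L$ gives $[\fl,\fl]\subset\fl$. So $\ad_\fd$ identifies $\fl$ with $\Lie L$, and $\n=\fl\oplus\fu_0$. Thus $(\q,\h)$ is split over $L$, with $\fu=\fu_0/\fe^0$.

\emph{Step 3: $\omega$ is cohomologous to an $\fl$-basic cocycle.}
The algebra $[\fl,\fl]$ is a Levi subalgebra of $\n$. By (B) and the conjugacy of Levi subalgebras, it is isotropic. The center $\fz$ of $\fl$ lies in $\rad\n\subset\rad\fd$, and acts faithfully and semisimply on $\fd$. On the other hand,
\[
\rad\fd\cap([\fd,\fd]+\fj)=(\rad\fd\cap[\fd,\fd])+\fj
\]
lies in the nilradical of $\fd$. Hence $\fz\cap([\fd,\fd]+\fj)=0$. So there is a linear map
\[
\chi:\fz\to([\fd,\fd]+\fj)^\perp,\qquad\langle\chi z,z'\rangle=\tfrac12\langle z,z'\rangle\quad(z,z'\in\fz).
\]
Its values lie in $\fj$ and are central in $\fd$. The space
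\[
\fl'=[\fl,\fl]\oplus\{z-\chi z\mid z\in\fz\}
\]
is isotropic and $L$-stable, and it projects isomorphically onto $\fl\subset\q$.

The Lagrangian complements of $\fj$ containing $\fl'$ form a nonempty affine space. The reductive group $L$ acts on it by affine maps, and so fixes some complement $\Lambda$. Since $\ad\fl'=\Lie L$, we have $[\fl',\Lambda]\subset\Lambda$. By Eq.~\eqref{eq:omega}, the cocycle defined by $\Lambda$ vanishes when one argument lies in $\fl$. Being closed, it is $\fl$-basic.

\emph{Step 4.}
Apply Proposition~\ref{pro:kill}, and then apply Proposition~\ref{pro:split} to the resulting pair. The composite lift satisfies the hypotheses of Proposition~\ref{pro:reduce}. Hence $\g$ is subtriangular.
\end{proof}

\section{Obstructions to embeddings}\label{sec:nec}

In this section we prove that the conditions are necessary, first for triangular and then for semisimple targets.

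\subsection{Semisimple groups as quotients of open orbits}

\begin{pro}\label{pro:pv}
Let an algebraic group $C$ act by affine maps on a vector space $V$, with an open orbit $Cv$. Let $S$ be a connected semisimple group. Suppose that there is a surjective homomorphism $\rho:C\to S\rtimes\Inn S$ which maps the stabilizer $C_v$ onto $\Inn S$. Then $S$ is a product of projective linear groups.
\end{pro}

\begin{proof}
We must show that $S$ has trivial center and that its simple factors are of type $A$. The map $\rho$ induces an equivariant surjective morphism
\[
\phi:Cv\longrightarrow(S\rtimes\Inn S)/\Inn S=S,\qquad\phi(v)=1.
\]
As $S$ and $\Inn S$ are connected, we may replace $C$ by its identity component. As $S\rtimes\Inn S$ acts faithfully on $S$, we may assume that $C$ acts faithfully on $V$. We use induction on $\dim V$. If $V=0$, then $S=1$.

\emph{The reducible case.}
Suppose that the linear part of the action preserves a subspace $0\ne V'\ne V$. Let $C'\supset C_v$ be the stabilizer of $v+V'$. Then $\rho(C')=S'\rtimes\Inn S$ for a closed normal subgroup $S'$ of $S$. The orbit $C'v=Cv\cap(v+V')$ is open in $v+V'$, and so is irreducible. Hence $S'=\phi(C'v)$ is connected. The induction hypothesis applies to $S'$ with the action of $C'$ on $v+V'$, and to $S/S'$ with the action of $C$ on $V/V'$. Both groups are thus of type $A$ with trivial center, and so is $S$.

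\emph{The irreducible case.}
Now the unipotent radical of $C$ consists of the translations by an invariant subspace, and is killed by $\rho$. If it is nontrivial, then it is transitive and $S=1$. Otherwise $C$ is reductive and has a fixed point. So we may assume that the action is linear and irreducible.

The open orbit is stable under scalars. For $\lambda\in\CC^\times$, the point $\phi(\lambda v)$ is fixed by $\rho(C_v)=\Inn S$, so it lies in the finite center $Z(S)$. By connectedness, $\phi(\lambda v)=1$. A surjection of connected reductive groups maps the center onto the center, and the center of $C$ consists of scalars. Hence any $z\in Z(S)$ equals $\rho(\lambda)$ for a scalar $\lambda\in C$. Then $z=\phi(\lambda v)=1$.

It remains to find the type of a simple ideal $\s$ of $\Lie S$. The Lie algebra of $S\rtimes\Inn S$ is $\Lie S\oplus\Lie S$, with $\Inn S$ corresponding to the diagonal. Hence $\Lie C$ is a direct sum of ideals $\s_1\oplus\s_2\oplus\fc_3$, where $\s_1\cong\s_2\cong\s$ and $\Lie C_v$ projects onto the diagonal of $\s_1\oplus\s_2$. Accordingly $V=V_1\ot V_2\ot V_3$, with $\s_i\subset\fsl(V_i)$ for $i=1,2$. Put $U=V_1\ot V_2$, $m=\dim U$ and $k=\dim\s$. Then
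\begin{equation}\label{eq:dim}
k\le\min_{i=1,2}(\dim V_i)^2-1\le m-1.
\end{equation}

Let $\m\subset\gl(U)$ be the projection of the stabilizer of $v$ in $\gl(U)\oplus\fc_3$. Since the orbit of $v$ is open, $\gl(U)=\m+(\s_1\oplus\s_2)$. Also $\m\cap(\s_1\oplus\s_2)$ is the diagonal. Thus $\m$ is a subalgebra of codimension $k$ which does not contain $\fsl(U)$.

Suppose that $\m$ is irreducible on $U$. Then it is reductive with scalar center, so it has an $\m$-stable complement in $\gl(U)$. The elements of $\m$ commuting with this complement form an ideal of $\gl(U)$, and hence are scalars. So $m^2-k\le k^2+1$. This gives $m^2<(k+1)^2$, contradicting Eq.~\eqref{eq:dim}.

Therefore $\m$ preserves a subspace of some dimension $l$ with $0<l<m$, and $k\ge l(m-l)\ge m-1$. Equality holds throughout Eq.~\eqref{eq:dim}, so $\s\cong\fsl(V_1)$.
\end{proof}

\subsection{Necessity of the conditions}

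\begin{lem}\label{lem:iso}
Every semisimple subalgebra of a cotangent Lie algebra $T^*\fa$ is isotropic.
\end{lem}

\begin{proof}
Such a subalgebra meets $\fa^*$ trivially, so it is the graph of a $1$-cocycle on a semisimple subalgebra of $\fa$. By Whitehead's lemma, it consists of elements $x+\ad^*(x)\alpha$ with $\alpha$ fixed. The pairing of two of them is $-\alpha([x,y])-\alpha([y,x])=0$.
\end{proof}

\begin{pro}\label{pro:nec}
The double $\fd$ of a subtriangular Lie bialgebra $\fb$ has a Lagrangian ideal, and its semisimple subalgebras are isotropic.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:cover}(a) and Lemma~\ref{lem:model}, some pair $(T^*\fsl_n,\fsl_n)$ covers $(\fd,\fb)$, say through $p:\fc\to\fd$. The reduction of a Lagrangian subspace to $\fc/\fc^\perp$ is Lagrangian. So $p(\fc\cap\fsl_n^*)$ is a Lagrangian ideal. A semisimple subalgebra of $\fd$ lifts to $\fc$ by Levi's theorem, and is isotropic by Lemma~\ref{lem:iso}.
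\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
Condition (B) follows from Proposition~\ref{pro:nec}. Let $\fj$ be a Lagrangian ideal of $\fd$. Then $\fe=p_+(\fj)$ is an abelian ideal of $\g$. For $\xi\in\n$ and $a\in\fd$ we have $\langle\xi,a\rangle=\xi(p_+a)$. So $\fe^0=\n\cap\fj$ is isotropic, which gives (A).

To prove (C), take a cover $p:\fc\to\fd$ as in the last proof. The algebra $T^*\fsl_n$ is the Lie algebra of the group $SL_n\ltimes V$, where $V=\fsl_n^*$. This group acts affinely on $V$, and $SL_n$ is the stabilizer of $0$. Let $C$ be the hull of $\fc$ and put $C_0=C\cap SL_n$. Since $\fc+\fsl_n=T^*\fsl_n$, the orbit $C\cdot0$ is open and $\Lie C=\fc+\Lie C_0$.

The group $C$ preserves $\fc$ and $\fc^\perp$, and so acts on $\fd$. Its image is the hull $\hat D$ of $\ad\fd$. Let $\Sigma\subset\hat D$ be the image of $C_0$. As $C_0$ preserves $\fc\cap\fsl_n$, the group $\Sigma$ preserves $\g$. Also $\ad\g\subset\Lie\Sigma$. Hence
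\begin{equation}\label{eq:hull}
\Lie\hat D=\ad\n+\Lie\Sigma.
\end{equation}

Let $N$ be the hull of $\ad\n$. It is normal in $\hat D$ and acts trivially on $\fd/\n$ and on $\n^\perp$. An element of $N$ preserving $\g$ therefore fixes $\g$ pointwise, and so is the identity on $\fd=\g\oplus\n^\perp$. Thus $N\cap\Sigma=1$. Now Eq.~\eqref{eq:hull} gives
\[
\Lie N=\ad\n,\qquad\hat D=N\rtimes\Sigma.
\]
In particular $\Sigma$ is connected, so it acts on $S=N/\Rad N$ by inner automorphisms. It induces all of them, since $\fd=\g+\n^\perp$ shows that $\g$ induces all inner derivations of $\n$. We obtain a surjection $C\to S\rtimes\Inn S$ which maps $C_0$ onto $\Inn S$. Proposition~\ref{pro:pv} completes the proof.
\end{proof}

\subsection{Embeddings in semisimple Lie bialgebras}

Call a Lie bialgebra {\bf semisimple} if its Lie algebra is. Such a Lie bialgebra is quasi-triangular \cite{BD,CP}. Indeed, its cobracket is the coboundary of a skew-symmetric tensor whose Schouten square is invariant. Adding suitable multiples of the Casimir tensors of the simple ideals gives a solution of the CYBE.

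\begin{pro}\label{pro:ss}
Let $\fb$ be a Lie bialgebra whose double $\fd$ has no simple ideal. If $\fb$ embeds in a semisimple Lie bialgebra, then $\fb$ is subtriangular.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:model}, the Manin pair of a semisimple Lie bialgebra is an orthogonal sum $(\m,\fl)\oplus(T^*\fa,\fa)$ with $\m$ semisimple. Suppose that it covers $(\fd,\fb)$ through $\fc$. Let $\fc_1$ be the projection of $\fc$ to $\m$, and let $\fc_1^\perp$ be its orthogonal in $\m$. Then $\fc_1^\perp\subset\fc^\perp\subset\fc$, so $\fc_1^\perp\subset\fc_1$.

Put $\bar\m=\fc_1/\fc_1^\perp$, and let $\bar\fl\subset\bar\m$ be the image of $\fl\cap\fc_1$. This is a Lagrangian subalgebra. The subalgebra $\bar\fc=\fc/\fc_1^\perp$ of $\bar\m\oplus T^*\fa$ meets $\bar\fl\oplus\fa$ in the image of $\fc\cap(\fl\oplus\fa)$. Hence $(\bar\m,\bar\fl)\oplus(T^*\fa,\fa)$ also covers $(\fd,\fb)$.

The form on $\m$ is a linear combination of trace forms, and $[\fc_1,\rad\fc_1]$ lies in the kernel of every trace form on $\fc_1$. So $\bar\m$ is reductive. Suppose that it has a simple ideal $\s$. The form is nondegenerate on $\s$. Since $\bar\fc$ projects onto $\bar\m$, the projection of $\bar\fc^\perp$ is an ideal of $\bar\m$, which either contains $\s$ or is orthogonal to it.

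In the first case, $\s$ lifts to a subalgebra of $\bar\fc^\perp$. By Lemma~\ref{lem:iso}, the form is nondegenerate on this subalgebra, although $\bar\fc^\perp$ is isotropic. In the second case $\s\subset\bar\fc$, and its image in $\fd$ is a simple ideal. Both cases are impossible, so $\bar\m$ is abelian.

A Lagrangian complement of $\bar\fl$ in $\bar\m$, together with $\fa^*$, now spans a Lagrangian ideal complementary to $\bar\fl\oplus\fa$. Apply Proposition~\ref{pro:cover}(b) and Lemma~\ref{lem:tri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Write $\g=\s_0\oplus\g_1$, where $\g_1$ is the centralizer of $\s_0$. Let $r_0$ and $r_1$ be the images of $r$ in the two factors. An invariant tensor has no mixed components, so $r_0+r_1$ has the same symmetric part as $r$. By Proposition~\ref{pro:cover}, embeddability in a semisimple Lie bialgebra depends only on the Manin pair. By Lemma~\ref{lem:model}, we may thus assume that $r=r_0+r_1$.

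If $\g_1$ satisfies (A)--(C), then it embeds in $\fsl_n$, and $\g$ embeds in $\s_0\oplus\fsl_n$. Conversely, if $\g$ embeds in a semisimple Lie bialgebra, then so does $\g_1$. As $\g_1$ has no simple ideal, a simple ideal of its double would be killed by $p_+$ and $p_-$. It would then lie in the abelian algebra $\n\cap\n^\perp$, which is impossible. So Proposition~\ref{pro:ss} and Theorem~\ref{thm:main} apply to $\g_1$.
\end{proof}

\section{Doubles, solvable Lie bialgebras and examples}\label{sec:app}

\subsection{Consequences for general Lie bialgebras}

\begin{cor}\label{cor:double}
Let $\fb$ be a Lie bialgebra and let $\fd$ be its double, with the canonical $r$-matrix. Then $\fd$ is subtriangular if and only if it has a Lagrangian ideal, it has an isotropic Levi subalgebra, and its adjoint group is algebraic with a product of projective linear groups as its quotient by the radical. In this case $\fb$ is subtriangular.
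\end{cor}

\begin{proof}
The double is factorizable and contains $\fb$. For it, (A) asks for an abelian ideal $\fe$ with $\fe^\perp\subset\fe$. A Lagrangian ideal has this property. Conversely, given such an $\fe$, invariance gives $[\fd,\fe]\subset\fe^\perp$. So any Lagrangian subspace between $\fe^\perp$ and $\fe$ is an ideal. The other two conditions are (B) and (C).
\end{proof}

\begin{cor}\label{cor:nil}
Let $(\g,\delta_r)$ be quasi-triangular. It is subtriangular if the ideal $\fk f=t^\sharp(\g^*)$ is nilpotent, or if $\g$ is solvable and $\ad_\fd\n$ is algebraic.
\end{cor}

\begin{proof}
The algebra $\n$ is a central extension of $\fk f$. So in both cases it is solvable, and in the first case it is a nilpotent ideal of $\fd$. Hence (B) and (C) hold.

The tensor $t$ induces a nondegenerate $\g$-invariant form on $\fk f$. Let $\fk i\subset\fk f$ be maximal among the isotropic ideals of $\g$, and let $\fe$ be its orthogonal in $\fk f$. Every submodule of $\fe/\fk i$ is nondegenerate. So this module is a direct sum of irreducible ones, each with a nondegenerate invariant form. If $\fk f$ is nilpotent, it acts trivially on them. If $\g$ is solvable, they are one dimensional and hence trivial. In both cases $[\fk f,\fe]\subset\fk i$, so $\fe$ is abelian by invariance. Finally $t^\sharp(\fe^0)=\fk i$ is isotropic, which gives (A).
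\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
(a) Apply Corollary~\ref{cor:nil} to the factorizable Lie bialgebra $\fd$.

(b) We use the double extensions of Medina and Revoy \cite{MR}. Let $(\fd,\fa)$ be a Manin pair with $\fd$ solvable. Let $T$ be a maximal torus of the hull of $\ad_\fd\fa$, and put $\ft=\Lie T$. Form the solvable quadratic Lie algebra $\fd_T=\ft\oplus\fd\oplus\ft^*$. Here $\ft^*$ is central, $\ft$ is abelian and acts on $\fd$, and the bracket of $a,b\in\fd$ is the old bracket plus the functional $z\mapsto\langle za,b\rangle$ on $\ft$. The pair $(\fd_T,\ft\oplus\fa)$ covers $(\fd,\fa)$ through $\fc=\fd\oplus\ft^*$.

The nilradical of a solvable Lie algebra is the set of its ad-nilpotent elements. Hence the nilradical of $\fd_T$ contains that of $\fd$. By the choice of $T$, every element of $\fa$ is congruent to an element of $\ft$ modulo the nilradical of $\fd_T$.

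Apply this construction to $(\fd,\fb^*)$. By Proposition~\ref{pro:cover}(b), we get a Lie bialgebra $\fb_1$ with double $\fd_1=\fd_T$ such that $\fb^*$ embeds in $\fb_1^*=\ft\oplus\fb^*$. So $\fb$ is a quotient of $\fb_1$. Apply the construction again to $(\fd_1,\fb_1)$, with a torus $T'$. Then $\fb_1$ embeds in a Lie bialgebra whose double $\fd_2$ is the sum of $\ft$, $\ft'$ and its nilradical. By (a), it is enough to show that $\ad\fd_2$ is algebraic.

Both tori lie in the hull of $\ad\fd_1$. Choose $g$ in this hull such that $gTg^{-1}$ commutes with $T'$. Since $g$ acts trivially on $\fd_1/[\fd_1,\fd_1]$, we may replace $\ft$ by $g\ft$ in the above sum. For $z\in g\ft$ and $z'\in\ft'$, the element $z'z$ is central in $\fd_1$, because $\ad(z'z)=[z',\ad z]=0$. The hull fixes the center, so $z'(z'z)=0$. As $z'$ is semisimple, $z'z=0$. Thus $\ad_{\fd_2}z$ is $\ad_{\fd_1}z$ extended by zero on $\ft'\oplus\ft'^*$.

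It follows that $\ad\fd_2$ is the sum of the Lie algebra of the torus $T'\cdot gTg^{-1}$ and an ideal of nilpotent operators. Hence it is algebraic.
\end{proof}

\subsection{Examples}

We first give a case in which the embedding is small and comes directly from an $\mathcal O$-operator.

\begin{ex}
Identify $T^*\gl_n$ with the algebra of block matrices $\left(\begin{smallmatrix}x&y\\0&x\end{smallmatrix}\right)$ in $\gl_{2n}$. Let $a_{ij}$, $b_{ij}$ and $d_{ij}$ be the matrix units of the upper left, upper right and lower right blocks. The canonical $r$-matrix of the double is $r=\sum(a_{ij}+d_{ij})\ot b_{ji}$. Put
\[
s=\sum_{i,j}(a_{ij}\ot b_{ji}-b_{ji}\ot a_{ij}).
\]
The identity map of $\gl_n$ is an $\mathcal O$-operator for the representation $x\cdot v=-vx$, and $s$ is the corresponding skew-symmetric solution of the CYBE \cite{Bai}. The difference $r-s=\sum(d_{ij}\ot b_{ji}+b_{ji}\ot a_{ij})$ is invariant under $T^*\gl_n$. So $T^*\gl_n$ is a sub-bialgebra of $(\gl_{2n},\delta_s)$.
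\end{ex}

\begin{ex}
Regard $T^*\fa$ as the double of $\fa$ with zero cobracket. Conditions (A) and (B) always hold, and there is no simple ideal. By Theorems~\ref{thm:main} and~\ref{thm:ss}, $T^*\fa$ is subtriangular if (C) holds, and otherwise it embeds in no semisimple Lie bialgebra.
\begin{enumerate}
\item For simple $\fa$, condition (C) holds exactly in type $A$.
\item For $n\ge2$, it holds for $\fa=\gl_n\ltimes\CC^n$ and fails for $\fa=\fsl_n\ltimes\CC^n$. The semisimple quotients of the adjoint groups are $PGL_n$ and $SL_n$ respectively.
\item Let $\fa$ have basis $h,x,y$, with $[h,x]=x$, $[h,y]=\lambda y$ and $[x,y]=0$. Then (C) holds if and only if $\lambda\in\mathbb Q$. So the algebraicity assumption in Theorem~\ref{thm:solv}(a) cannot be dropped.
\end{enumerate}
Each $\fa$ here is itself triangular. Thus the sufficient condition on $\fb$ in Corollary~\ref{cor:double} is not necessary.
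\end{ex}

\begin{ex}\label{ex:takiff}
Let $\s$ be simple, with its standard $r$-matrix $r_0$. Let $R=\CC[\epsilon]/(\epsilon^k)$, and let $\lambda\in R^*$ satisfy $\lambda(\epsilon^{k-1})\ne0$. Let $c_\lambda\in R\ot R$ be the inverse of the form $(a,b)\mapsto\lambda(ab)$. Then $r_0\ot c_\lambda$ is a factorizable $r$-matrix on $\g=\s\ot R$.

The ideals of $\g$ are the spaces $\s\ot\epsilon^jR$. Such an ideal is abelian when $2j\ge k$, and contains its orthogonal when $2j\le k$. Hence (A) holds exactly when $k$ is even. Condition (B) holds exactly when $\lambda(1)=0$, and (C) exactly when $\s$ is of type $A$. So each condition can fail while the other two hold.
\end{ex}

\begin{rmk}
In Example~\ref{ex:takiff}, two choices of $\lambda$ differ by multiplication by a unit of $R$. The identity of $\g$, together with multiplication by this unit, is a coherent isomorphism of the two $r$-matrices in the sense of \cite{BGS}, and hence of the two Lie bialgebras. Taking $\s=\fsl_2$ and $k=2$, we obtain coherently isomorphic Lie bialgebras of which one embeds in a triangular Lie bialgebra, while the other embeds in no semisimple Lie bialgebra.
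\end{rmk}

\end{document}
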